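\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sq}{\mathsf q}
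\newcommand{\sB}{\mathsf B}
\newcommand{\bd}{\mathbf d}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rO}{\mathrm O}
\newcommand{\Bun}{\mathrm{Bun}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Intersection cohomology of $\SO(p,q)$-Higgs moduli]{Branched exotic loci and the intersection cohomology of $\SO(p,q)$-Higgs moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2<p<q-1$, the moduli space of $\SO(p,q)$-Higgs bundles on a curve of genus $g$ has $2^{2g+2}$ components predicted by topology and $2^{2g+1}$ exotic ones. We show that this count is the constant term of a formula for the intersection Betti numbers, valid in a range that grows linearly in both $p$ and $g$. The exotic term comes from branched versions of the exotic components. For $p+q$ even, the formula says that each Betti number is $3/2$ times that of the stack of underlying bundles. For $p\ge13$ we find the exact range: the formula holds below degree $(4p-6)(g-1)$ and fails in that degree.
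\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$. Let $\cM$ be the moduli space of $\SO(p,q)$-Higgs bundles on $X$. It is homeomorphic to the variety of reductive representations of $\pi_1X$ in $\SO(p,q)$. We assume throughout that $2<p<q-1$, so that the group is neither split nor Hermitian, and we put
\[H=\mathrm S(\rO(p,\C)\times\rO(q,\C)),\qquad n=q-p+1.\]
The stack $\Bun_H$ of $H$-bundles has $2^{2g+2}$ components. Aparicio-Arroyo, Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira \cite[Theorems 4.1 and 6.1]{ABCGGO} proved that
\begin{equation}\label{count}|\pi_0(\cM)|=2^{2g+2}+2^{2g+1}.\end{equation}
In this paper we extend \eqref{count} from degree zero to higher cohomological degrees.

The extra, exotic, components are built on chains of line bundles
\[V_{1-p}\to W_{2-p}\to\cdots\to W_{p-2}\to V_{p-1}\]
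whose arrows vanish nowhere, together with an orthogonal bundle of rank $n$. If the arrows are allowed to vanish, one obtains a smooth stack $\cG_\bd$ for each $\bd\in\Z_{\ge0}^{p-1}$ (Section \ref{s:exotic}). For odd $p$ it is $\Bun_{\rO(n)}\times\prod_i\Sym^{d_i}X$. The Higgs bundles degenerating to $\cG_\bd$ have expected codimension
\begin{equation}\label{ci}
\nu(\bd)=\sum_{i=1}^{p-1}c_id_i,\qquad
c_i=\begin{cases}n+i-1&\text{if $i$ is odd and }i<p-1,\\ i-1&\text{otherwise.}\end{cases}
\end{equation}
Write $P(\cdot)$ for the virtual Poincar\'e series (Section \ref{s:weights}). For $\Bun_H$ it is the ordinary Poincar\'e series. Put
\[\cE=\sum_\bd t^{2\nu(\bd)}P(\cG_\bd),\qquad
\kappa=\begin{cases}2p-3&\text{if }p\ge13,\\ \max(1,p-3)&\text{if }p\le12.\end{cases}\]

\begin{theorem}\label{main}
For $2<p<q-1$ and $g\ge2$,
\[\sum_k\dim IH^k(\cM,\mathbb Q)\,t^k\equiv P(\Bun_H)+\cE\pmod{t^{2\kappa(g-1)}}.\]
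The same holds for each topological type separately. For $p\ge13$ the range is optimal: in degree $(4p-6)(g-1)$ the left side exceeds the right side by at least $2^{4g+2}-2^{2g+1}$.
\end{theorem}

The two series are evaluated in Proposition \ref{eval}. The answer is simplest when $p+q$ is even.

\begin{corollary}\label{threehalves}
If moreover $p+q$ is even, then
\[\dim IH^k(\cM,\mathbb Q)=\tfrac32\dim H^k(\Bun_H,\mathbb Q)\qquad\text{for }k<2\kappa(g-1).\]
For $p\ge13$ the first degree in which this fails is $(4p-6)(g-1)$.
\end{corollary}

In degree zero, Theorem \ref{main} counts irreducible components. It therefore contains the non-existence half of \eqref{count}, which we do not use. In positive degrees it shows that the non-exotic components carry exotic classes. For example, take $p\ge6$ even. The two components with $w_1=0$ and $w_2(V)\neq0$ have $\dim IH^2=2^{2g}+2$, whereas the corresponding components of $\Bun_H$ have second Betti number $2$.

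\begin{remark}
We do not treat the split cases $q=p,p+1$, and for $p\le12$ we do not claim that the range is optimal. When $p$ is even and $q$ is odd, one factor of $\cE$ is the series of an explicit stack which we do not evaluate in closed form. This affects only the types with $w_1=0$, in degrees at least $2p-4$.
\end{remark}

The use of the $\C^*$-action to compute Betti numbers goes back to Hitchin \cite{Hi}. The closest earlier work in higher degrees that we know is that of Bradlow, Garc\'ia-Prada and Gothen \cite{BGG}. For smooth $\mathrm U(p,q)$ moduli spaces they bound the non-zero Morse indices below by $2g-2$. In our case there are critical loci of index two, and the space is singular. Our loci are branched forms of the global Slodowy slices of \cite{CS,BCGGO}. The two-term shape of the answer recalls the count of Selmer elements over function fields in \cite{HLN}.

The proof computes the weight series of the moduli stack, one $\C^*$-stratum at a time. Sections \ref{s:back} and \ref{s:action} control the singularities by Gauss sums. Section \ref{s:exotic} computes the contribution of the branched loci. Section \ref{s:class} shows that all other fixed points of small index are chains of length at most three. Section \ref{s:short} shows that these short chains restore the unstable strata of $\Bun_H$. This last step uses the Siegel--Weil formula, whose first error term comes from the theta characteristics and gives optimality.

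\section{Higgs bundle background}\label{s:back}

\subsection{Definitions}
We fix the notation
\[\gamma=g-1,\quad N=(2p-3)\gamma,\quad D=\tbinom{p+q}2\gamma,\quad \delta_r(m)=r(m-2r)+\tbinom r2.\]
The function $\delta_r(m)$ is concave in $r$. For $1\le r\le m/2$ it is at least $\max(1,m-3)$ if $m\ge3$, at least $m-2$ if $m\ge7$, and at least $2m-7$ if $r\ge2$ and $m\ge13$. Orthogonal bundles of rank $m$ with an isotropic subbundle of rank $r$ and degree $k$ form a smooth stack of dimension
\begin{equation}\label{par}\dim\Bun_{\rO(m)}-\delta_r(m)\gamma-(m-r-1)k.\end{equation}

An $\SO(p,q)$-Higgs bundle is an oriented orthogonal sum $E=V\oplus W$ of bundles of ranks $p$ and $q$, with a skew map $\varphi:E\to E\otimes K$ exchanging the two sides. Subbundles of $E$ are always of the form $A=A_V\oplus A_W$. Semistability means that invariant isotropic subbundles have degree $\le0$. It is equivalent to semistability of the underlying Higgs vector bundle \cite[Section 2]{ABCGGO}. Let $\fM$ be the stack of semistable objects. We write
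\[\fg=\Lambda^2E=\fh\oplus\fm,\qquad \fh=\Lambda^2V\oplus\Lambda^2W,\qquad \fm=V\otimes W.\]
The deformation complex is $\ad\varphi:\fh\to\fm\otimes K$. Every irreducible component of $\fM$ has dimension at least $D$.

More generally, consider polystable Higgs bundles $C=C^0\oplus C^1$ of degree zero whose Higgs field exchanges the two halves. They form a semisimple tensor category. The Milnor--Wood inequality gives $|\deg C^0|\le\gamma\min(\rk C^0,\rk C^1)$. In particular
\[\vartheta(C):=\chi(C^1\otimes K)-\chi(C^0)=\gamma\rk C+\deg C^1-\deg C^0\ge0.\]

The following dimension bound is in the spirit of \cite{Gi}.

\begin{lemma}\label{orbit}
Let an algebraic group act linearly on $\mathfrak v$, let $O$ be an orbit stable under scalars, and fix a line bundle $M$. Let $\mathcal Z$ be an irreducible substack of the stack of pairs $(\mathcal P,s)$, where $\mathcal P$ is a principal bundle and $s\in H^0(\mathcal P(\mathfrak v)\otimes M)$ lies generically in $O$. At a general point of $\mathcal Z$, let $\cI$ be the saturation of $\ad\mathcal P\cdot s$. Then $\dim\mathcal Z\le\chi(\cI)-\chi(\ad\mathcal P)$.
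\end{lemma}

\begin{proof}
A deformation tangent to $\mathcal Z_{\rm red}$ keeps $s$ generically in $O$, so it lies in $\HH^1(\ad\mathcal P\to\cI)$. This complex has torsion cokernel, so its $\HH^2$ vanishes. Its $\HH^0$ is the Lie algebra of the automorphism group.
\end{proof}

\subsection{Weight series}\label{s:weights}
For a stack $\mathcal X$ of finite type with affine stabilizers, put
\[[\mathcal X]=\sum_{i,j}(-1)^{i+j}\dim\mathrm{Gr}^W_jH^i_c(\mathcal X)\,t^{-j}\in\Z((t)).\]
This series is additive and $[\mathbb A^1]=t^{-2}$. Its lowest term is $t^{-2\dim\mathcal X}$ times the number of top-dimensional components. The definition extends to stacks exhausted by open substacks of finite type whose complements have dimension tending to $-\infty$. For $\mathcal X$ smooth and equidimensional put $P(\mathcal X)=t^{2\dim\mathcal X}[\mathcal X]$. This is the Poincar\'e series if the cohomology is pure.

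By spreading out, the trace formula and Deligne's theory of weights, a linear relation among weight series holds up to $O(t^{-j})$ if the corresponding point counts satisfy it up to $O(\sq^{j/2})$. Here and below, $\F$ runs through the finite extensions of a suitable finite field of large characteristic, and $\sq=|\F|$.

\subsection{Local structure}\label{s:local}
Let $x$ be polystable. Let $\fz=\fz_\fh\oplus\fz_\fm$ be the reductive Lie algebra of sections of $\fg$ commuting with $\varphi$. Put $\Gamma=\mathrm{Aut}(x)^0$, and let $\sB\subset\Gamma$ be a Borel subgroup. The deformation complex has $\HH^0=\fz_\fh$ and $\HH^2=\fz_\fm^*$. By formality (\cite{GM}, \cite[Section 10]{Si1}), $\fM$ is formally modelled at $x$ on $[Z/\mathrm{Aut}(x)]$, where $Z\subset\HH^1$ is cut out by the quadrics
\[Q_\xi(y)=\langle\xi,[y,y]\rangle,\qquad\xi\in\fz_\fm.\]

The summand $\fz\otimes\mathcal O$ of $\fg$ contributes $g$ copies of $\fz$ to $\HH^1$. Splitting off one copy gives
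\[\HH^1=T\oplus\fz_\fh\oplus\fz_\fm,\qquad\dim T=D.\]
The space $T$ is $Q_\xi$-orthogonal to this copy, on which $Q_\xi$ is a non-zero multiple of $(a,b)\mapsto\langle[\xi,a],b\rangle$. Let $\rho(\xi)$ be the rank of $Q_\xi|_T$. By Serre duality and semisimplicity,
\[\rho(\xi)=\vartheta(\fg/\fg^\xi),\]
where $\fg^\xi$ is the centralizer. If $\xi$ is semisimple, then $\ad\xi$ identifies the two halves of $\fg/\fg^\xi$, so $\rho(\xi)=\gamma\rk(\fg/\fg^\xi)$.

For a theta characteristic $\theta$, let $J_\theta$ be the Higgs bundle $\theta\xrightarrow{1}\theta^{-1}$, with $\theta$ on the side of $V$. Its dual is $J_\theta$ with the sides exchanged. Let $M_\theta$ be the multiplicity space of $J_\theta$ in $x$. Scaling all the $M_\theta$ defines a central cocharacter of $\Gamma$. Write $\fz_\fm=\fu\oplus\fu'$, where $\fu=\bigoplus_\theta\Sym^2M_\theta$ is the part of positive weight for this cocharacter and $\fu'$ is the part of weight $\le0$. The group $\sB$ has finitely many orbits on $\fu$.

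\begin{lemma}\label{rank}
If $\xi\in\fz_\fm$ is non-zero and nilpotent, then $\rho(\xi)\ge2N$. The inequality is strict if $\xi\in\fu'$.
\end{lemma}

\begin{proof}
Replacing $\xi$ by an odd power, or by a point in the closure of its orbit, preserves $\fu'$ and does not increase $\rho$. So we may assume first that $\xi^3=0$, and then that its non-trivial Jordan blocks all have the same size.

If this size is three, all Jordan blocks of $\ad\xi$ have odd size. The two halves of $\fg/\fg^\xi$ then have equal degree, and $\rho(\xi)=\gamma\rk(\fg/\fg^\xi)\ge2(p+q-3)\gamma>2N$.

If the size is two, then $A=\operatorname{im}\xi$ is isotropic, with $\rk A_V=\rk A_W=r\le p/2$. The quotient $\fg/\fg^\xi$ is the sum of $A^*\otimes(A^\perp/A)$ and two copies of $\Lambda^2A^*$ of opposite parities. Hence
\[\rho(\xi)=2r(p+q-2r-1)\gamma-2(q-p)\deg A_V\ge2r(2p-2r-1)\gamma\ge2N.\]
Equality forces $r=1$ and $\deg A_V=\gamma$. Then $A\cong J_\theta$ for some $\theta$, and $\xi\in\fu$.
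\end{proof}

\begin{lemma}\label{modality}
Let $\Xi\subset\fz_\fm$ be irreducible, locally closed, $\sB$-stable and not contained in $\fu$. Then a general $\xi\in\Xi$ satisfies $\dim\Xi-\dim\sB\xi<\frac12\rho(\xi)-N$.
\end{lemma}

\begin{proof}
Vinberg \cite{Vi} proved that the codimension of a general $\sB$-orbit in an irreducible $\sB$-stable subvariety of an irreducible $\Gamma$-variety is at most its value for the ambient variety. So we may replace $\Xi$ by $\overline{\C^*\Gamma\Xi}$. Let $b(\xi)$ be the largest dimension of a $\sB$-orbit in $\Gamma\xi$, and put
\[\Psi(\xi)=\tfrac12\rho(\xi)-\dim\Gamma\xi+b(\xi).\]
We must show that $\Psi(\xi)>N+s$ for general $\xi$, where $s=\dim\Xi-\dim\Gamma\xi$. Since $g\ge2$, the space $T$ contains a second copy of $\fz$, and $\rho(\xi)-2\dim\Gamma\xi$ is the rank of $Q_\xi$ on its complement. Thus $\Psi$ is lower semicontinuous. There are finitely many $\Gamma$-orbits with a given characteristic polynomial \cite{KR}. So $s$ is at most the number $s'$ of distinct pairs $\pm\alpha$ of non-zero eigenvalues of $\xi$.

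Suppose $s'=0$. Rescaling by the central cocharacter shows that $\Xi\cap\fu'\ne0$. Hence $\Xi\cap\fu'$ contains a $\sB$-eigenvector $\xi_0$. Its orbit is spherical, so $\Psi(\xi)\ge\Psi(\xi_0)=\frac12\rho(\xi_0)>N$ by Lemma \ref{rank}.

Suppose $s'>0$. Replace $\xi$ by its semisimple part, which has rank $2r\le2p$, and put $\delta=\frac12\rk(\fg/\fg^\xi)$. If $r=1$, the orbit is covered by a product of two affine quadrics and is spherical. Then $\Psi=(p+q-2)\gamma>N+1$. If $r\ge2$, then
\[\delta\ge\delta_r(p+q)+\tbinom{s'}2\ge4p-3+\tbinom{s'}2\ge2(2p-3+s').\]
We have $\dim\Gamma\xi\le\delta$. Also $b(\xi)>\frac12\dim\Gamma\xi$ unless the orbit is a point, because two opposite Borel subalgebras span $\fz_\fh$ and share a Cartan subalgebra. Therefore $\Psi>(\gamma-\frac12)\delta\ge\frac12\gamma\delta\ge N+s'$.
\end{proof}

\section{The $\C^*$-action and its strata}\label{s:action}

\subsection{Chains and filtrations}\label{s:filt}
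A \emph{chain} is a Higgs bundle with rational gradings of $V$ and $W$ such that $E_{-j}$ is dual to $E_j$ and $\varphi$ has weight one. Its deformation complex is the sum of the complexes $C_k:\fh_k\to\fm_{k+1}\otimes K$. The dual of $\HH^2(C_k)$ is the space of sections of $\fm_{-k-1}$ commuting with $\varphi$. Put
\[\nu=-\chi(C_{>0}),\qquad\nu^-=-\chi(C_{<0}).\]
We call $\nu$ the \emph{index}. At a smooth point it is half the Morse index of the Hitchin function.

A self-dual increasing filtration of $E$ is \emph{transverse} if $\varphi(E_{\le j})\subset E_{\le j+1}\otimes K$. Its graded object is a chain. The filtered objects over a given chain are built in stages indexed by $k<0$. Each stage has an obstruction in $\HH^2(C_k)$ and is otherwise a torsor under $[\HH^1(C_k)/\HH^0(C_k)]$. So these objects form a stack of dimension at most $\nu^-+\dim\HH^2(C_{<0})$. Over a family of chains with $\HH^2(C_{<0})=0$, passing to filtered objects multiplies the weight series by $t^{-2\nu^-}$.

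A \emph{Simpson filtration} is a transverse filtration whose chain is semistable; compare \cite{Si2}. Its chain represents $\lim_{z\to0}(E,z\varphi)$. Call a semistable chain \emph{minimal} if $\sum_jj\rk A_j\le0$ for every graded invariant isotropic subbundle $A$ of degree zero.

Every point of $\fM$ has a unique Simpson filtration with minimal chain, namely the one minimizing $\sum j^2\rk E_j$, and only finitely many numerical types occur. Indeed, a line bundle and a quadratic norm on a stack with a good moduli space define a $\Theta$-stratification \cite[Theorem 5.6.1]{HL}. One applies this to $[\fM/\C^*]$ over invariant affine open subsets of $\cM$, with the tautological character of $\C^*$ and the rank norm. We call this chain the \emph{limit}. Thus $\fM$ is a finite disjoint union of \emph{strata} $\cS$, each being the stack of filtered objects over a stack $\cF$ of minimal chains with fixed weights, ranks and degrees.

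The degree of a filtration is $-\sum j\deg E_j$.

\begin{lemma}\label{unique}
Suppose that in the chain of a Simpson filtration every graded invariant isotropic subbundle $A$ with $A_V\ne0$ has negative degree. Then all Simpson filtrations of that Higgs bundle agree on $V$.
\end{lemma}

\begin{proof}
Two self-dual filtrations have a common splitting at the generic point of $X$, so they are joined by a segment. Transversality is preserved along the segment. The degree is concave along it, because $\deg$ is supermodular on subbundles. At either end, the direction of the segment is a self-dual invariant filtration of the chain, and the derivative of the degree is the degree of this filtration. If both chains are semistable, both inward derivatives are $\le0$, so both vanish. Each step of the direction then has degree zero. By hypothesis the direction is trivial on $V$.
\end{proof}

\subsection{Fuchsian chains}\label{s:fuchs}
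Consider a graded fibre of a chain and an element $e\in\fm_1$. Complete $e$ to an $\mathfrak{sl}_2$-triple, normalized so that $h\in\fh_0$ and $[h,e]=e$. Replacing each $h$-eigenvector of eigenvalue $i$ by $K^{-i}$ gives a polystable chain with Higgs field $e$. We call it \emph{Fuchsian}.

A Jordan block of $e$ has a top (its vector of highest weight), a bottom, and a centre (its mean weight). Riemann--Roch gives the index of a Fuchsian chain as follows. A block of $\fg$ of length $l$ contributes $l\gamma$ if its top lies in $\fh_{>0}$. It contributes a further $l\gamma$ if its bottom lies in $\fm_{>1}$.

\subsection{Dimensions of the strata}
Call a chain \emph{short} if one of $V,W$ has only the weight $0$ and the other has weights in $\{0,\pm1\}$.

\begin{proposition}\label{dim}
\begin{enumerate}
\item Let $w\in\{0,1\}$. Consider Higgs bundles with a self-dual filtration of fixed numerical type, such that $\varphi(E_{\le j})\subset E_{\le j+w}\otimes K$ and the graded object is semistable. They form a stack of dimension at most $D-\min(\nu,N+1)$, where $\nu=\chi(\fm_{>w}\otimes K)-\chi(\fh_{>0})$.
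\item For a stratum of short chains, $t^{2D}[\cS]\equiv t^{2D-2\nu^-}[\cF]\pmod{t^{2N+1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each irreducible component contains a split polystable point $x$. The formality quasi-isomorphisms respect the grading, so the dimension at $x$ is $\dim(Z\cap\HH^1_{\le0})-\dim\fp$. Here $\fp=\fz_{\fh,\le0}$ is parabolic, and we choose $\sB$ with Lie algebra inside $\fp$. We have $\HH^1_{\le0}=T_{\le0}\oplus\fp\oplus\fz_{\fm,\le w}$, and $T_{\le0}$ has codimension $\nu$ in $T$.

For a non-trivial additive character $\psi$ of $\F$ and $\xi\in\fz_\fm(\F)$, put
\[I(\xi)=\sq^{-\dim\fp-\dim\fz_\fm}\sum_{y\in\HH^1_{\le0}(\F)}\psi(Q_\xi(y)).\]
Then $\sum_\xi I(\xi)=\sq^{-\dim\fp}\,|(Z\cap\HH^1_{\le0})(\F)|$. The form $Q_\xi$ has rank at least $\rho(\xi)-2\nu$ on $T_{\le0}$. As a bilinear form on $\fp\times\fz_{\fm,\le w}$ it has rank at least $\dim\sB\xi-\dim\fz_{\fm,>w}$. Evaluating the Gauss sums gives
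\[|I(\xi)|\le\sq^{D-\max(\nu,\rho(\xi)/2)-\dim\sB\xi}.\]
The sum over $\fu$ is therefore $O(\sq^{D-\nu})$. By Lemma \ref{modality},
\begin{equation}\label{gauss}\sum_{\xi\notin\fu}|I(\xi)|=O(\sq^{D-N-1/2}).\end{equation}
The Lang--Weil estimate gives (1).

(2) On a minimal chain, no non-zero section $\xi$ of positive weight commutes with $\varphi$. Otherwise the image of its last non-zero power would be isotropic, invariant, of degree zero and of positive mean weight. Hence $\HH^2(C_{-2})=0$. Let $\cF_h$ be the locus where $\dim\HH^2(C_{-1})=h$. By Section \ref{s:filt} it suffices to show that $\dim\cF_h+h+\nu^-<D-N$ for $h>0$.

Work at a polystable chain in the closure of a component of $\cF_h$. Sum $I(\xi)$ over the elements $\xi=\xi_{-1}+\xi_0$ with $\xi_0\ne0$. Each of them is non-zero on a summand of $E$ with zero Higgs field, so it lies outside $\fu$. By orthogonality of characters, the sum is $\sq^{\nu^--\dim\fz_{\fh,0}}$ times the number of pairs $(y_0,\xi_0)$, where $y_0\in Z\cap\HH^1_0$ and $\xi_0\ne0$ annihilates $[y_0,\HH^1_{-1}]$. These $\xi_0$ are the non-zero elements of $\HH^2(C_{-1})^*$ at $y_0$. So \eqref{gauss} gives the required bound.
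\end{proof}

\subsection{Reduction to the weight series}

\begin{proposition}\label{IH}
We have $\sum_k\dim IH^k(\cM)\,t^k\equiv t^{2D}[\fM]\pmod{t^{2N+1}}$.
\end{proposition}

\begin{proof}
The polystable points with $\fz=0$ form an orbifold $\cM^s\subset\cM$ of dimension $D$. Any other polystable point reduces to the centralizer $L\subset\SO(p+q,\C)$ of a Cartan subalgebra of $\fz$ stable under the involution. Such reductions depend on at most
\[\gamma\dim L+\dim Z(L)\le D-2(p+q-2)\gamma+1\]
parameters. So $\cM\setminus\cM^s$ has dimension less than $D-2N-1$.

Next consider the points of $\fM$ with a non-zero invariant isotropic subbundle $A$ of degree zero. Put $r_1=\rk A_V$, $r_2=\rk A_W$, $r=r_1+r_2$, $\mu=\min(r_1,r_2)$ and $\epsilon=|r_1-r_2|$. In Proposition \ref{dim}(1) with $w=0$ we have
\[\nu=\delta_r(p+q)\gamma-2(q-p+r_1-r_2)\deg A_V,\qquad|\deg A_V|\le\mu\gamma.\]
At the two extreme values of $\deg A_V$,
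\[\nu/\gamma=\mu(2\mu-1)+4\mu y+\epsilon(p+q-2r)+\tbinom\epsilon2,\]
where $y$ is $p-r_1-\mu$ or $q-r_2-\mu$. In both cases $y\ge p/2-\mu$. For $\mu=0$ the expression is at least $p+q-2$. For $\mu\ge2$ it is at least $\mu(2p-2\mu-1)>2p-3$. For $\mu=1$ it also exceeds $2p-3$: either $\epsilon>0$ and the last two terms have positive sum, or $\epsilon=0$ and $y\ge p-2$. So these points form a locus of dimension less than $D-N$.

All remaining points of $\fM$ are polystable with finite automorphism group. Hence $\cM^s$ is dense, and $t^{2D}[\fM]\equiv P(\cM^s)$ modulo $t^{2N+1}$. The support conditions give $IH^k(\cM)\cong H^k(\cM^s)$ for $k\le2N$. These groups are pure, because the Hitchin map is proper and $\C^*$ contracts its base. For $k>2N$, the weights of $H^k(\cM^s)$ exceed $2N$.
\end{proof}

\section{Branched exotic loci}\label{s:exotic}

\subsection{Cayley chains}
Call a chain \emph{Cayley} if $V$ has weights $1-p,3-p,\dots,p-1$ and $\varphi^{2p-2}$ is non-zero on $L=V_{1-p}$. Then $W$ has the weights $2-p,4-p,\dots,p-2$ and $n$ \emph{extra} weights. For each positive weight $j$ of $V$ put $x_j=\deg V_j+2j\gamma\ge0$, and set $\sigma=\sum_jx_j$.

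A Cayley chain is \emph{standard} if its extra weights are zero. In that case $W'=\ker\varphi|_W$ is a subbundle of $W_0$ of rank $n$. Let $d_i$ be the number of zeros of the arrow into $E_{p-i}$. When $p$ is even we make one exception: $2d_{p-1}$ is the number of zeros of $\varphi^2|_{V_{-1}}$. Let $\cG_\bd$ be the stack of all standard chains with these invariants, semistable or not. Thus
\begin{equation}\label{Gd}
\cG_\bd=\begin{cases}\Bun_{\rO(n)}\times\prod_{i\le p-1}\Sym^{d_i}X&\text{if $p$ is odd},\\
\cQ_{d_{p-1}}\times\prod_{i\le p-2}\Sym^{d_i}X&\text{if $p$ is even.}\end{cases}
\end{equation}
Here $\cQ_e$ classifies a line bundle $\cL$ of degree $e$, an $\SO(n+1,\C)$-bundle $W_0$, and a section $s\in H^0(W_0\otimes\cL)$ with $(s,s)\ne0$. In particular $\cQ_0=\Bun_{\rO(n)}$. The Higgs field lies generically in an open orbit, so $\cG_\bd$ is smooth of dimension $-\chi(C_0)$.

\begin{lemma}\label{cayleyindex}
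\begin{enumerate}
\item A chain in $\cG_\bd$ has index $\nu(\bd)$ and satisfies $\sigma=\sum_i\lceil i/2\rceil d_i\le\nu(\bd)$. For $p\ge5$, equality holds only if $d_i=0$ for all $i\ne2$.
\item A semistable Cayley chain has $\nu\ge\min(\sigma,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_j=\deg W_j+2j\gamma$ for $0<j\le p-2$ with $j\equiv p\bmod2$, and put $y_p=\deg W_p$. In both parts, the other $W_j$ with $j>0$ have degree zero. Let $\omega(I)$ be the number of extra weights in an interval $I$. Expanding $\deg\fm_{>1}-\deg\fh_{>0}$ gives
\[\nu=\nu_0+\sum_j\alpha_jx_j+\sum_j\beta_jy_j,\]
where
\[\alpha_j=1+\omega(1-j,1+j]\ \ (j<p-1),\quad\alpha_{p-1}=\omega(2-p,p],\quad\beta_j=1-\omega(-j,j].\]
Here $\nu_0\ge0$ is the index of the Fuchsian chain with the same weights whose only non-trivial block runs from $V_{1-p}$ to $V_{p-1}$. For a standard chain, $\nu_0=0$, and $x_j$ or $y_j$ equals $\sum_{i\ge p-j}d_i$ for $j<p$. This gives (1).

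In (2), the kernel of $\varphi$ on $W_j$ has degree $\le0$. Hence $y_p\le0$, so $\beta_py_p\ge0$, and $y_j\le x_{j+1}$ for $j\le p-2$. For such $j$, if $\beta_j\le0$ then
\[\alpha_{j+1}x_{j+1}+\beta_jy_j\ge(\alpha_{j+1}+\beta_j)x_{j+1}\ge x_{j+1}.\]
If $\beta_j=1$, then $W_j$ is a line bundle and $y_j\ge0$. So $\nu\ge\sigma$ unless $\alpha_{p-1}=0$. In that case there is an extra weight greater than $p$, and $\nu\ge\nu_0\ge(2p-1)\gamma$.
\end{proof}

\begin{lemma}\label{tail}
Consider a Cayley chain with $\sigma<N$, and put $\ell=N-\sigma+1$. Every graded invariant isotropic subbundle $A$ with $A_V\ne0$ satisfies
\[\deg A\le\deg(A_W\cap\ker\varphi)-\ell.\]
\end{lemma}

\begin{proof}
We have $A_V=V_{\ge i}$ for some $i>0$. The saturation of $\varphi(A_W)$ is $V_{\ge i}\otimes K$ or $V_{>i}\otimes K$. If it is non-zero, then $\deg A_V+\deg\varphi(A_W)\le-2N+2\sigma\le-\ell$. Otherwise $A_V=V_{p-1}$, whose degree is at most $-N-\gamma+\sigma\le-\ell$.
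\end{proof}

\subsection{Their contribution}
Let $\cS_\bd$ be the stack of filtered Higgs bundles over $\cG_\bd$. Let $\cS_\bd^{ss}$ be the open part where the underlying Higgs bundle is semistable.

\begin{theorem}\label{exotic}
The disjoint union of the $\cS_\bd^{ss}$ with $\sigma(\bd)<N$ maps bijectively, preserving automorphism groups, onto the set of points of $\fM$ whose limit is Cayley with $\sigma<N$. For these $\bd$,
\[t^{2D}[\cS_\bd^{ss}]\equiv t^{2\nu(\bd)}P(\cG_\bd)\pmod{t^{2N+1}}.\]
\end{theorem}

\begin{proof}
\emph{The bijection.} Given a transverse filtration with Cayley chain, the subbundles generated by $L,\varphi L,\dots,\varphi^iL$ are isotropic for $i\le p-2$. With their orthogonals they form the unique transverse filtration with standard chain that agrees with the given one on $V$.

Conversely, take a point of $\cS_\bd^{ss}$. Among the transverse filtrations with integer weights that agree with its filtration on $V$, choose one of maximal degree. The degree is bounded above, since $W_{\le j}\subset\ker\varphi$ for $j<-p$. The new chain is Cayley with the same $\sigma$. In it, no $W_j\cap\ker\varphi$ contains an isotropic subbundle of positive degree: lowering the weight of such a subbundle by one, and raising that of the dual quotient, would increase the degree. By Lemma \ref{tail} the chain is semistable and satisfies the hypothesis of Lemma \ref{unique}. So the minimal Simpson filtration induces the given filtration on $V$. This proves the first assertion.

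For the second, note that $\nu(\bd)+\ell>N$ and $\deg L\ge\ell$. We may therefore ignore loci of codimension at least $\ell$, measured in $\cS_\bd$ from the expected dimension $D-\nu(\bd)$.

\emph{Obstructions.} We claim that $\HH^2(C_{<0})^*=H^0(W'\otimes L^{-1})$. A homogeneous section of $\fm$ commuting with $\varphi$ is generically $\xi=f\varphi^j+\xi'$, with $j$ odd and $\xi'\in V_{p-1}\otimes W'$. Suppose $f\ne0$, and let $A$ be the saturated image of the last non-zero power of $\xi$. It is invariant and isotropic, and $A\cap W'=0$. That power induces an injection $A^*\to A$, so $\deg A\ge0$. This contradicts Lemma \ref{tail} and proves the claim.

\emph{Very unstable chains.} Chains in $\cG_\bd$ with an isotropic subbundle $W_1\subset W'$ of rank $r$ and degree $k>0$ form a stack of codimension at least
\begin{equation}\label{codimW}\delta_r(n)\gamma+(n-r-1)k\ge\gamma+k.\end{equation}
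For odd $p$ this is \eqref{par}. For even $p$, the section $s$ of $W_1^\perp\otimes\cL$ lies generically in an open orbit, and Lemma \ref{orbit} gives the same bound plus $r\deg\cL$.

Call a chain \emph{bad} if $W'$ has a subbundle of degree at least $\ell$. The positive part of the Harder--Narasimhan filtration of $W'$ is isotropic, so bad chains have codimension greater than $\ell$. Suppose $h=h^0(W'\otimes L^{-1})>0$. Then the chain is bad, and the sections generate an isotropic subbundle $W_1$ with $h\le k-r\deg L+r$. So the part of $\cS_\bd$ over such chains has codimension at least $\gamma+k-h\ge\deg L$. We may thus discard all bad chains. Over the others, $\cS_\bd\to\cG_\bd$ is unobstructed.

\emph{Unstable Higgs bundles.} Let $A$ be an invariant isotropic subbundle of positive degree in an object whose chain is not bad. Lemma \ref{tail}, applied to the saturation of $\operatorname{gr}A$, shows that $A_V=0$. So $A\subset\ker\varphi|_W$, and this saturation is an isotropic subbundle $W_1\subset W'$ of degree $k>0$.

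At the generic point of $X$, each $w\in W'$ has a unique lift $\tilde w\in W_{\le0}$ with $\varphi\tilde w\in L\otimes K$. The rational map $w\mapsto\varphi\tilde w$ vanishes on $W_1$. It depends only on the stages of weight $\ge-p$ in the construction of the filtered object. At stage $-p$, adding $u\in H^0(W_0^*\otimes LK)$ to $\varphi$ changes the map by $u|_{W'}$.

The restriction $H^0(W_0^*\otimes LK)\to H^0(W_1^*\otimes LK)$ is onto. Otherwise Serre duality would give a non-zero map $L\to W_0/W_1$. This map lands in $W'/W_1$: for odd $p$ we have $W_0=W'$, and for even $p$ we have $\deg(W_0/W')\le x_1<\deg L$. The chain would then be bad.

So the vanishing on $W_1$ imposes at least $\chi(W_1^*\otimes LK)\ge\deg L-k$ conditions. Together with \eqref{codimW}, this gives codimension greater than $\ell$.
\end{proof}

\section{Classification of fixed points of small index}\label{s:class}

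We first bound the index by that of a Fuchsian chain. The argument combines semi-invariants, as in the Arakelov--Milnor inequality of \cite{BCGT}, with the method of Ramanan and Ramanathan \cite{RR}.

\begin{lemma}\label{arakelov}
For every semistable chain there is an element $e\in\fm_1$, in the orbit closure of the generic value of $\varphi$, whose Fuchsian chain has index at most $\nu$.
\end{lemma}

\begin{proof}
Let $H_0\subset H$ be the group preserving the grading. It has finitely many orbits on $\fm_1$. Up to a constant depending only on the weights, $\nu$ is the degree of the line bundle attached to the character $\eta=\det\fm_{>1}-\det\fh_{>0}$. For the Fuchsian chain of $e$ this degree is $-2\gamma\,\eta(h)$.

Apply Kempf's theory \cite{Ke,RR} to the generic value of $\varphi$, the character $\eta$ and the trace norm. It gives a canonical invariant filtration, with a rational cocharacter $\mu$, possibly zero. The limit $e$ of $\varphi$ under $\mu$ is semistable for the centralizer of $\mu$ and the character $\eta'=\eta+\mu^*$, where $\mu^*$ is dual to $\mu$ under the trace form. The filtration extends over $X$, and $\deg\mu^*\le0$ because the chain is semistable.

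Some semi-invariant of weight $k\eta'$, with $k>0$, is non-zero at $e$. It is homogeneous of degree $k\eta'(h)$. Evaluating it on the graded Higgs field gives a non-zero section of a line bundle, so $\deg\eta'\ge-2\gamma\,\eta'(h)$. Finally $\operatorname{tr}(\mu h)=0$, since $[\mu,e]=0$. Hence $\deg\eta\ge-2\gamma\,\eta(h)$.
\end{proof}

\begin{lemma}\label{vertex}
A Fuchsian chain with $\fm_{>1}\ne0$ which is not Cayley has $\nu\ge(p-2)\gamma$. If $p\ge13$, it has $\nu\ge N$.
\end{lemma}

\begin{proof}
If a non-zero $\xi\in\fz_\fm$ has weight less than $-1$, then $Q_\xi$ vanishes on $T_{\le0}$. So $\nu\ge\rho(\xi)/2\ge N$ by Lemma \ref{rank}. This applies when $e=0$. It also applies when a block $A$ of $E$ of even length has centre less than $-\frac12$, because $\Lambda^2A$ contains such a $\xi$. So assume that $e\ne0$ and that
\begin{equation}\label{star}\text{all blocks of $E$ of even length have centre in }[-\tfrac12,\tfrac12].\end{equation}

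We now measure indices in units of $\gamma$ and use the rule of Section \ref{s:fuchs}. Decompose $E$ orthogonally into self-dual blocks and dual pairs of blocks. Among the longest blocks choose one, $A$, with the largest centre. Let $l\ge2$ be its length and $b$ its top weight, and let $Y\in\{V,W\}$ be the side containing its top. Let $C$ be the orthogonal complement of $A$, or of $A\oplus A^*$ if $A$ is paired. Put $k=\rk C_Y$. Let $u\le k/2$ be the number of weights $\ge b$ in $C_Y$. Write $\nu(C)$ for the contribution of $\Lambda^2C$.

Each Jordan basis vector $c\in C_Y$ of weight greater than $-b$ gives a block of $A\otimes C$ of length $l+2h(c)$ with top in $\fh_{>0}$. The values $h(c)$ sum to zero over $C_Y$. Their sum over the $u$ omitted vectors is $\le0$: in a block of odd length these vectors form a lower segment, and in a block of even length we use \eqref{star}. So $A\otimes C$ contributes at least $l(k-u)$.

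If $A$ is paired and $l\ge3$, then $A\otimes A^*$ has a block with top in $\fh_{>0}$, of length $2l-1$ for odd $l$ and $2l-3$ for even $l$. This length equals $2(\rk Y-k)-3$. We aim for $\nu\ge2\rk Y-3$, and may lose $4$ when $Y=W$.

\emph{Case 1: $A$ is paired and $l\ge4$.} Then $l(k-u)\ge2k$, which suffices.

\emph{Case 2: $A$ is self-dual and $l\ge5$.} Here $k\ge1$, since the chain is not Cayley and $q\ge p+2$. We need $l(k-u-1)+\nu(C)\ge2k-2$. The first term suffices unless $k=2u$, and then it falls short by at most $2$. So suppose $Y=V$ and $k=2u$.

All weights of $C_V$ then have absolute value at least $2$. By \eqref{star}, all blocks of $C$ have odd length, and none has weights of both signs. Those with ends in $W$ outnumber the others by $n\ge3$. Hence at least two blocks have ends in $W$ and non-negative weights. Take a block $C'$ meeting $V$ in positive weights. If its ends are in $V$, its products with these two blocks each have a bottom in $\fm_{>1}$. If its ends are in $W$, its product with another such block has a block of length at least $3$ with top in $\fh_{>0}$. In both cases $\nu(C)\ge2$.

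For $l\le3$, the bound $\nu\ge p-2$ follows from $l(k-u)\ge k$ and the contribution of $A\otimes A^*$. So let $p\ge13$. By \eqref{star} and the choice of $A$, the $u$ vectors of $C_Y$ of weight $\ge b$ are tops of blocks. The products of these blocks in pairs give $\nu(C)\ge\binom u2$.

\emph{Case 3: $l=3$.} Here $k\ge9$, and $3(k-u)+\binom u2\ge3k-6\ge2k+1$. This suffices whether $A$ is paired or self-dual.

\emph{Case 4: $l=2$.} Here $k\ge11$, and we need $\nu\ge2k+1$. Remove the $u$ blocks and their duals from $C$. The remaining blocks with top in $Y$ have total length $k-2u$, and their tops have weight greater than $-b$. Hence $\nu(C)\ge\delta_u(k)$, which exceeds $2u$ if $u\ge1$.

It remains to treat $u=0$ and $Y=V$, where $A\otimes C$ contributes $2k$. Now $b\le1$ is the largest weight of $V$. Since $\fm_{>1}\ne0$, the bundle $C_W$ has a weight greater than $1-b$. By \eqref{star} this weight belongs to the top of a block. The product of that block with $A^*$ has a top in $\fh_{>0}$, which supplies the missing unit.
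\end{proof}

\begin{theorem}\label{class}
A minimal chain with $\nu<\kappa\gamma$ is either short, or Cayley with $\sigma<N$.
\end{theorem}

\begin{proof}
Suppose $\fm_{>1}\ne0$. By Lemmas \ref{arakelov} and \ref{vertex}, some degeneration of the generic value of $\varphi$ is Cayley. So the chain is Cayley, and $\sigma<N$ by Lemma \ref{cayleyindex}.

Suppose $\fm_{>1}=0$. Then $\fh_{>0}$ lies in the kernel of $\ad\varphi$, so it has degree $\le0$ and $\nu\ge\gamma\rk\fh_{>0}$. If both $V$ and $W$ have non-zero weights, then $\rk\fh_{>0}\ge\kappa$. Otherwise all weights lie in $[-1,1]$. A piece of weight in $(0,1)$ would be an isotropic direct summand of degree zero, contradicting minimality.
\end{proof}

\section{The contribution of the short chains}\label{s:short}

In a short chain, let $Y$ be the side of weight zero, of rank $m$. Write the other side as $U\oplus Y'\oplus U^*$, of rank $m'$, where $U$ has weight $-1$, rank $r$ and degree $d$. The Higgs field is a map $s:U\to Y\otimes K$, and
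\[\nu=\delta_r(m')\gamma+(m'-r-1)d.\]
If the chain is minimal, then $Y'$ is semistable and all Harder--Narasimhan slopes of $U$ are positive. For $r=0$, the stack $\cF$ is that of semistable $H$-bundles.

For $r\ge1$, let $\cB$ be the stack of oriented triples $(U,Y',Y)$ with $U$ and $Y'$ as above and $Y$ arbitrary. Put $\chi_0=\chi(U^*\otimes Y\otimes K)$ and $\tau=N-\nu$.

\begin{proposition}\label{short}
Let $p\ge13$, $r\ge1$ and $\tau\ge0$. Then
\[[\cF]=t^{-2\chi_0}[\cB]\,\big(1+\varepsilon t^{2\tau}+O(t^{2\tau+1})\big).\]
Here $\varepsilon=2^{2g}$ if $Y=W$, $r=1$ and $d=\gamma$, and $\varepsilon=0$ otherwise.
\end{proposition}

Codimensions of families of chains are measured from $\dim\cB+\chi_0$. We may ignore loci of codimension greater than $\tau$.

\subsection{Proof for $r\ge2$}
Since $\delta_r(q)\ge2q-7\ge2p-3$, we must have $Y=W$. Then $\tau\le4\gamma-6d$, so $d\le\frac23\gamma$. On $\cF$, every isotropic subbundle $W_1\subset W$ has degree at most $d$, because $W_1\oplus U^*$ is invariant. We discard three loci.

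(a) By \eqref{par}, the locus in $\cB$ where $W$ has a non-zero isotropic subbundle of degree $\ge-d$ has codimension at least $(q-2)(\gamma-d)>\tau$.

(b) Where the isotropic subbundles of $W$ have degree at most $d$, every subsheaf of $U\otimes W$ has degree at most $(q+r)d$. Non-zero orbits in $\C^r\otimes\C^q$ have dimension at least $q+r-2$. By Lemma \ref{orbit}, pairs consisting of such a point of $\cB$ and a non-zero section of $U\otimes W$ form a stack of dimension at most
\[\dim\cB-(q+r-2)\gamma+(q+r)d<\dim\cB-\tau.\]
Since $h^0(U^*\otimes W\otimes K)=\chi_0+h^0(U\otimes W)$, we may assume $H^0(U\otimes W)=0$ in both $\cB$ and $\cF$. The maps $s$ then form a vector bundle of rank $\chi_0$, so the preimage of (a) may also be ignored.

(c) Now $W$ is semistable, so quotients of $U^*\otimes W$ have slope at least $-d$. By Lemma \ref{orbit}, the maps $s$ which are not generically injective have codimension at least $(q-r+1)(\gamma-d)>\tau$.

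Every remaining chain is semistable and minimal. Indeed, let $A$ be graded, invariant and isotropic. If $A_W\ne0$, then $\deg A\le d+\deg A_W<0$. If $A_W=0$, then $A\cap U=0$. So $\deg A\le0$, with strict inequality if $A\cap U^*\ne0$.\qed

\subsection{Proof for $r=1$}
Put $\cL=U^{-1}K$, of degree $e=2\gamma-d$, so that $\chi_0=m(\gamma-d)$. From the definition of $\tau$,
\begin{equation}\label{tau}
\tau\le\gamma+(m-4)(\gamma-d)\ \text{ if }d\le\gamma,\qquad\tau\le\gamma-11(d-\gamma)\ \text{ if }d\ge\gamma.
\end{equation}
In particular $d\le\frac{12}{11}\gamma$. If $d=\gamma$, then $Y=W$ and $\tau=\gamma$.

\emph{Removing the stability condition.} A chain with $s\ne0$ lies outside $\cF$ exactly when $Y$ has an isotropic subbundle $Y_1$, of rank $j\ge1$ and degree $k$, satisfying one of
\[\text{(i) }s(U)\subset Y_1\otimes K,\ k>-d;\qquad\text{(ii) }s\perp Y_1,\ k>0;\qquad\text{(iii) }k\ge d.\]
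We apply Lemma \ref{orbit} to the product of $\C^*$ with the parabolic subgroup preserving $Y_1$.

In case (i) the codimension is at least $\delta_j(m)\gamma+(m-j-2)k+(m-j)(\gamma-d)$. Let $j=1$. For $d\le\gamma$ this exceeds $\gamma+(2m-4)(\gamma-d)$. For $d>\gamma$ it is at least $\gamma-2(d-\gamma)$, because $k\ge-e$. If $j\ge2$, it is at least $(m-3)\gamma$ for $d\le\gamma$, and at least $\frac9{11}(m-3)\gamma$ otherwise. In every case the codimension exceeds $\tau$, by \eqref{tau}.

Now assume that no subbundle satisfies (i). Put $Y_2=Y_1^\perp$ if $s\perp Y_1$, and $Y_2=Y$ otherwise. By Witt's theorem, the orbit of $s$ is open either in $Y_2$ or in its isotropic cone. In the second case $(Y_2\otimes\cL)/\cI=M^{-1}\cL$, where $M$ is the line subbundle of $Y/Y_2^\perp$ generated by $s$. Since (i) fails, $\deg M\le-d$, so $\chi(M^{-1}\cL)>0$. Hence the codimension in cases (ii) and (iii) is at least $(m-2)\gamma+j\min(0,\gamma-d)>\tau$.

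So we may replace $\cF$ by the stack of all chains over $\cB$ with $s\ne0$.

\emph{Counting sections.} We use the Siegel--Weil formula for $\rO(m)$ and the metaplectic $\mathrm{SL}_2$, valid for $m>4$ (\cite{We}; see \cite{Xi} for function fields). For unramified data it reads as follows. Average over the oriented orthogonal bundles $Y$ over $\F$ of rank $m$ and fixed determinant, with weights $1/|\mathrm{Aut}\,Y|$. Then
\begin{equation}\label{SW}
\operatorname{Av}_Y|H^0(Y\otimes\cL)|=\sum_{\Lambda\subset\cL\oplus U}\epsilon(\Lambda)\,\sq^{m(\deg\Lambda-d)/2}.
\end{equation}
Here $\Lambda$ runs through the line subbundles, and $\epsilon(\Lambda)$ is a root of unity, equal to $1$ on the two summands.

The formula also holds for each value of $w_2(Y)$. Indeed, the theta integral against the character $(-1)^{w_2}$ vanishes orbit by orbit: the stabilizer of each vector contains an $\SO(m-2)$, on whose adelic points this character is non-trivial.

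In \eqref{SW}, the term $\Lambda=U$ counts the zero section, and $\Lambda=\cL$ gives $\sq^{\chi_0}$. Any other $\Lambda$, of degree $k$, gives effective divisors of degrees $e-k$ and $d-k$. These divisors determine $U$ up to $2^{2g}$ choices, and then $\Lambda$ up to $\sq-1$ choices. After averaging over $U$ and dividing by $\sq^{\chi_0}$, the terms of degree $k$ are therefore
\[O(\sq^{\gamma-2k-m(e-k)/2}),\qquad k\le\min(d,e).\]
Their sum is $O(\sq^{-\gamma-(m-2)(\gamma-d)})$ for $d\le\gamma$, and $O(\sq^{-\gamma+2(d-\gamma)})$ for $d\ge\gamma$. By \eqref{tau} this is $O(\sq^{-\tau-1})$ unless $d=\gamma$.

For $d=\gamma$, the terms with $k=\gamma$ occur exactly when $U$ is a theta characteristic, and they are the constant lines in $U\oplus U$. These lines are permuted transitively by $\mathrm{SL}_2(\F)$. This group is perfect, so the rational and integral splittings of the metaplectic cover agree on it. Hence $\epsilon=1$ on all these lines. The relative error is thus $2^{2g}\sq^{-\gamma}+O(\sq^{-\gamma-1/2})$.

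Finally we reduce to stacks of finite type. Suppose the positive Harder--Narasimhan part of $Y$ has degree $c$. Then $h^0(Y\otimes\cL)\le c+m(e+1)$, while the stratum of $Y$ has codimension at least $(m/2-1)c$. The number of such strata grows polynomially in $c$. So large values of $c$ contribute negligibly, uniformly in $\sq$, and Section \ref{s:weights} converts the count into the asserted identity.\qed

\section{The intersection cohomology of $\cM$}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{IH} it suffices to compute $t^{2D}[\fM]$. Divide $\fM$ into three parts, according as the limit is short, Cayley with $\sigma<N$, or neither. Every step below respects the topological type.

By Theorem \ref{class} and Proposition \ref{dim}(1), the third part has dimension at most $D-\kappa\gamma$. It contributes $c\,t^{2\kappa\gamma}$ plus higher terms, with $c\ge0$.

By Theorem \ref{exotic}, the second part contributes the terms of $\cE$ with $\sigma(\bd)<N$, modulo $t^{2N+1}$. The omitted terms have $\nu(\bd)\ge N$. For $p\ge5$ equality holds only for $\bd=(0,N,0,\dots,0)$, whose leading term is $2^{2g+1}t^{2N}$.

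In the first part, we may drop the strata with $\nu>N$ and apply Proposition \ref{dim}(2) to the rest. The stratum $r=0$ contributes $t^{2\dim\Bun_H}[\Bun_H^{ss}]$. If $p\le12$, the other short strata and the unstable strata of $\Bun_H$ all have codimension at least $\kappa\gamma$, and the proof is complete.

Let $p\ge13$. By Proposition \ref{short}, a stratum with $r\ge1$ contributes $t^{2\nu}P(\cB)(1+\varepsilon t^{2\tau})$ modulo $t^{2N+1}$. Now $t^{2\nu}P(\cB)$ is exactly the contribution to $P(\Bun_H)$ of the bundles whose side of rank $m'$ has positive Harder--Narasimhan part of rank $r$ and degree $d$. These loci cover the unstable bundles. They overlap only where $V$ and $W$ are both unstable, which happens in codimension at least $(p+q-4)\gamma>N$. The stack $\cB$ with $\varepsilon\ne0$ has $2^{2g+2}$ components. Adding the three parts,
\[\sum_k\dim IH^k(\cM)\,t^k\equiv P(\Bun_H)+\cE+(2^{4g+2}-2^{2g+1}+c)\,t^{2N}\pmod{t^{2N+1}}.\]
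This proves the theorem.\qed

\subsection{Evaluation of the series}
For $a\in H^1(X,\Z/2)$ put
\[\zeta_0(u)=\frac{(1+tu)^{2g}}{(1-u)(1-t^2u)},\qquad\zeta_a(u)=(1+tu)^{2g-2}\quad(a\ne0).\]
By Macdonald's formula, the coefficient of $u^k$ in $\zeta_a$ is the Poincar\'e polynomial of $\Sym^kX$ with coefficients in the local system defined by $a$. Set
\[Z_j=\zeta_0(t^{2j}),\qquad\Pi_m=\prod_{\substack{1\le j\le m-2\\ j\text{ odd}}}Z_j,\qquad
R(m_1,\dots,m_k)=\sum_{a}\sum_{\pm}\ \prod_{m_i\text{ even}}\zeta_a(\pm t^{m_i-2}).\]

The cohomology of each component of the stack of oriented orthogonal bundles with fixed determinant is pure. It is freely generated by the K\"unneth components of the Pontryagin classes and, in even rank, of the Euler class twisted by the determinant \cite{AB,GL}. Taking invariants under change of orientation gives
\[P(\Bun_{\rO(n)})=\Pi_nR(n),\qquad P(\Bun_H)=2\,\Pi_p\Pi_qR(p,q).\]

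\begin{proposition}\label{eval}
We have
\[\cE=\begin{cases}
\Pi_p\,Z_nZ_{n+2}\cdots Z_{q-2}\;\Pi_nR(n)&\text{if $p$ is odd},\\[2pt]
\Pi_p\,Z_nZ_{n+2}\cdots Z_{q-3}\sum_{e\ge0}t^{2(p-2)e}P(\cQ_e)&\text{if $p$ is even.}
\end{cases}\]
If $p+q$ is even, then $\cE=\frac12P(\Bun_H)$.
\end{proposition}

\begin{proof}
The displayed formula follows from \eqref{ci}, \eqref{Gd} and Macdonald's formula. For $p$ and $q$ odd it equals $2^{2g+1}\Pi_p\Pi_q$, as required.

Let $p$ and $q$ be even, and put $m=n+1\ge4$. We use Siegel's mass formula, which follows from the fact that the special orthogonal groups in $m$ and $m-1$ variables have Tamagawa number $2$ \cite{We2}. For $0\ne f\in H^0(\cL^2)$, the average over $W_0\in\Bun_{\SO(m)}(\F)$ of the number of sections $s$ with $(s,s)=f$ is
\[\sq^{\chi(W_0\otimes\cL)-\chi(\cL^2)}\;\zeta_X(m/2)^{-1}\sum_{0\le\Delta\le\operatorname{div}f}\sq^{(1-m/2)\deg\Delta},\]
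where $\zeta_X$ is the zeta function of the curve.

The count converges uniformly in $\sq$, as in Section \ref{s:short}. Indeed, $(s,s)\ne0$ forces the part of $W_0$ with slopes greater than $e$ to have rank less than $m/2$. So its degree enters \eqref{par} with coefficient at least $2$.

The triples $(\cL,f,\Delta)$ with $\deg\Delta=l$ form the stack of points of $\Sym^lX\times\Sym^{2e-l}X$ together with a square root of the associated line bundle. Also $\zeta_X(m/2)$ corresponds to the series $Z_{m/2-1}$, and $P(\Bun_{\SO(m)})=2\,\Pi_nZ_{m/2-1}$. Therefore
\[\sum_eu^{2e}P(\cQ_e)=\Pi_n\sum_a\sum_\pm\zeta_a(\pm u)\,\zeta_a(\pm t^{n-1}u).\]
At $u=t^{p-2}$ this is $\Pi_nR(p,q)$. Hence $\cE=\Pi_p\Pi_qR(p,q)$.
\end{proof}

Corollary \ref{threehalves} follows from Theorem \ref{main} and Proposition \ref{eval}.

\end{document}
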